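\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\edge}[1]{\overset{#1}{\text{-----}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The limits of length preserving rewriting in Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Artin groups in which every word can be brought to geodesic
form by free cancellation and length preserving rewrites that each involve two
generators. They are exactly those with no subdiagram of type $A_3$, $B_3$ or
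$H_3$. None of the three exclusions can be dropped, even if one asks only for a
solution to the word problem. In particular the theorem of Blasco-Garc\'ia,
Cumplido, Holt, Morris-Wright and Rees, which allows $H_3$, is false as stated.
We give a group on five generators with no $A_3$ or $B_3$ subdiagram, and a word
of length $144$ that represents the identity and that their algorithm cannot
shorten. Their statement about geodesics remains false when all rewrites on
three generators are admitted.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The following theorem identifies the Artin groups for which there is a
counterpart of Tits' theorem \cite{Tits} on words in Coxeter groups.

\begin{theorem}
\label{thm:main}
For an Artin group $G$ with its standard generating set, the following are
equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every word can be transformed to a geodesic word by two-generator rules
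and free cancellation.
\item Any two geodesic words for the same element are related by a sequence of
two-generator rules.
\item The Coxeter diagram of $G$ has no subdiagram of type $A_3$, $B_3$ or
$H_3$.
\end{enumerate}
\end{theorem}

A \emph{two-generator rule} replaces a subword on two generators by a word on
the same generators that has the same length and represents the same element;
precise definitions are in Section~\ref{sec:notation}. The subdiagrams in (iii)
are the triples $\{a,b,c\}$ with $m_{ab}=3$, $m_{ac}=2$ and $m_{bc}=3$, $4$ or
$5$ respectively. The groups that satisfy (iii) are the \emph{locally
reducible} groups of Charney \cite{Charney}.

Each exclusion is still needed if we only want to reduce the words that
represent the identity. Let $G(m)$ be the Artin group with diagram
\[ a \edge{3} b \edge{m} c \edge{m} b' \edge{3} a', \]
in which generators that are not joined commute. For $m=3,4,5$ exactly one of
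the types $A_3$, $B_3$, $H_3$ occurs in this diagram, and $G(3)$ is the braid
group on six strands.

\begin{theorem}
\label{thm:wp}
For $m=3,4,5$ there is a word, of length $72$, $96$, $144$ respectively, that
represents the identity of $G(m)$ and cannot be shortened by any sequence of
two-generator rules and free cancellations.
\end{theorem}

For $m\ge6$ there is no such non-empty word, by Theorem~\ref{thm:main}.

These results concern the question, stated in \cite{BCHMR}, of whether length
preserving rewrites and free reduction always suffice to solve the word problem
in an Artin group. Holt and Rees \cite{HR12,HR13} proved (i) and (ii) for
groups of large and sufficiently large type, and Blasco-Garc\'ia, Cumplido and
Morris-Wright \cite{BCMW} proved them when no label is equal to $3$. The main
theorem of \cite{BCHMR} asserts them, with a quadratic time algorithm, for every
group with no $A_3$ or $B_3$ subdiagram. The $\tau$-moves used in all of these
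articles, including the pseudo 3-generator moves of \cite{BCHMR}, are by
construction composites of two-generator rules.

It follows that \cite[Theorem 1.1]{BCHMR}, in the version of December 2024, is
false. Both of its assertions about geodesics fail in every group with an $H_3$
subdiagram. Its algorithm also fails to solve the word problem in $G(5)$, since
on the word of Theorem~\ref{thm:wp} it returns a word of length $144$. One
might hope to restore the assertions about geodesics by adding rules for the
$H_3$ subdiagrams, but that is not enough.

\begin{theorem}
\label{thm:three}
There is an Artin group on four generators, with no $A_3$ or $B_3$ subdiagram,
in which some non-geodesic word cannot be shortened by any sequence of
three-generator rules and free cancellations.
\end{theorem}

The implication from (iii) to (i) and (ii) is part of what is asserted in
\cite{BCHMR}. In view of the counterexamples we cannot quote it, and we give a
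short independent proof that makes no use of critical words. The last inequality
in the proof of Lemma~\ref{lem:descent} shows why the boundary lies between the
labels $5$ and $6$.

The closest negative results that we know are those of Vernitski
\cite{Vernitski}. He finds trivial braid words on four strands that cannot be
untangled by elementary moves without adding crossings and, for each $k$, a
trivial word on $4k$ strands that is not shortened by moves on at most $2k$
strands. So two-generator rules were known to fail on eight strands.
Theorem~\ref{thm:wp} lowers this to six, and shows that they also fail in groups
with no $A_3$ subdiagram.

We do not settle the question of \cite{BCHMR} for rules that may involve
arbitrarily many generators. Nor do we list the individual groups whose word
problem is solved by two-generator rules, and we make no claim about running
times.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:geodesics}
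collects the criteria that we use to recognise geodesics. In
Section~\ref{sec:stuck} we construct the words that cannot be shortened, and
prove Theorem~\ref{thm:wp}. Section~\ref{sec:proofs} contains the proofs of
Theorems~\ref{thm:main} and~\ref{thm:three}, followed by the technical
statements on which the first of them depends.

The mechanism behind the counterexamples can already be seen on four strands.

\begin{example}
\label{eg:A3}
In $\langle a,b,c \mid aba=bab,\ bcb=cbc,\ ac=ca\rangle$, let
\[ u = ba\cdot c^2b^2c^2b^2c^2b^2c^2\cdot a^{-1}b^{-1}. \]
Since $cba\cdot b=a\cdot cba$ and $cba\cdot c=b\cdot cba$, the word $u$ of length
$18$ represents the same element as the word
\[ c^{-1}\cdot b^2a^2b^2a^2b^2a^2b^2\cdot c \]
of length $16$. The element $cba$ can be moved through the middle of $u$ by
braid relations, but each end of $u$ has one letter too few to supply it. The
only two-generator rules that apply commute $a$ or $a^{-1}$ past the
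neighbouring $c^2$, and they produce no cancellation.

In types $B_3$ and $H_3$ the word $ba$ is replaced by words of lengths $5$ and
$11$. Then many rules apply, and we need an invariant to control them.
\end{example}

The construction of an action on classes of irreducible words in
Section~\ref{sec:proofs} follows the strategy of \cite{HR12,BCMW,BCHMR}. Our
lower bounds for length use the retractions of Charney and Paris \cite{CP}, and
a degree estimate in the Hecke algebra that is modelled on Morton's bound
\cite{Morton} for the HOMFLY polynomial.

\section{Notation}
\label{sec:notation}

Let $G$ be an Artin group with finite standard generating set $S$ and labels
$m_{st}\in\{2,3,\ldots,\infty\}$. A \emph{letter} is an element of
$S\cup S^{-1}$, and the \emph{name} of $s^{\pm1}$ is $s$. A \emph{word over
$X\subseteq S$} is a string of letters with names in $X$. It is \emph{positive}
if all of its letters lie in $S$, and \emph{negative} if they all lie in
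$S^{-1}$. A \emph{syllable} is a maximal subword that is a power of one letter.
We write $|v|$ for the length of a word $v$, and $|g|$ for the length of a
geodesic word for $g\in G$. The defining relators have even length, so
$|gx|=|g|\pm1$ for each letter $x$. The subgroup $G_X$ generated by $X$ is the
Artin group on $X$ \cite{Lek}. A \emph{pair} is a two-element subset of $S$.

A \emph{$k$-generator rule} replaces a subword that is a word over a set $X$ of
at most $k$ generators by a word over $X$ of the same length that represents
the same element. Nothing would be gained by allowing shorter replacements,
since they can be padded with subwords $xx^{-1}$ that are then cancelled.

We write $W$ for the Coxeter group of $G$, $\ell$ for its length function, $W_X$
for the subgroup generated by $X$, and $\bar g$ for the image in $W$ of an
element or word $g$. For $d\in W$, let $N(d)$ be the set of reflections $t$ with
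$\ell(td)<\ell(d)$. We use the standard facts about $W$ in \cite{Humphreys}. In
particular $\ell(de)=\ell(d)+\ell(e)$ if $d$ is shortest in $dW_X$ and
$e\in W_X$, or if $d\in W_X$ and $e$ is shortest in $W_Xe$.

The edge of the Cayley graph of $G$ that joins $g$ to $gs$ is given the
\emph{label} $\bar gs\bar g^{-1}\in W$. If $v$ is a word with
$\ell(\bar v)=|v|$, then the labels on the path that it traces from $1$ are the
elements of $N(\bar v)$, each occurring once.

\section{Geodesic words}
\label{sec:geodesics}

\subsection{Words on two generators}

Let $v$ be a freely reduced word over $\{s,t\}$, where $3\le m=m_{st}<\infty$.
Define $p(v)$ to be the smaller of $m$ and the greatest length of a positive
subword of $v$ in which $s$ and $t$ alternate. Define $n(v)$ in the same way
using negative subwords.

\begin{lemma}[{\cite[Proposition 4.3]{MM}}]
\label{lem:MM}
The word $v$ is geodesic in $G_{\{s,t\}}$ if and only if $p(v)+n(v)\le m$. If
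$p(v)+n(v)<m$, then it is the only geodesic word for its element.
\end{lemma}

\begin{corollary}
\label{cor:dihedral}
Let $h\in G_{\{s,t\}}$, where $2\le m_{st}\le\infty$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If a geodesic word for $h$ ends in $x$, then none ends in $x^{-1}$.
\item If $h$ has more than one geodesic word, then $m_{st}<\infty$ and each
geodesic word for $h$ has at least $m_{st}$ syllables.
\end{enumerate}
\end{corollary}
\begin{proof}
Both parts are clear in $\Z^2$ and in a free group. In the other cases,
repeating the last letter of a word changes neither $p$ nor $n$, which gives
(i). A word $v$ has at least $p(v)+n(v)$ syllables, which gives (ii).
\end{proof}

\subsection{Words on more than two generators}

Our first lower bound for length comes from counting labels.

\begin{lemma}
\label{lem:labels}
\begin{enumerate}[label={\rm(\roman*)}]
\item The parity of the number of edges with a given label on a path depends
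only on the endpoints of the path.
\item For each coset $C=gG_X$ there is a map $\pi_C\colon G\to C$ that fixes $C$
pointwise, and that takes the two ends of an edge to the two ends of an edge if
its label is in $\bar gW_X\bar g^{-1}$, and to a single vertex otherwise.
\end{enumerate}
\end{lemma}

Part (i) is a standard property of $W$. The map in (ii) is the retraction of
\cite{CP}, translated by $g$; it is described letter by letter in
\cite[Section 2]{BP}. It implies the main theorem of \cite{CP}, that every
geodesic word for an element of $G_X$ is a word over $X$. So we need not
distinguish between geodesics in $G_X$ and in $G$.

We also need a bound that can detect two edges with the same label that do not
cancel. Let $\cH$ be the Hecke algebra over $\Z[\zeta]$ with basis
$\{T_d: d\in W\}$ and multiplication given, for $s\in S$, by
\[ T_dT_s=\begin{cases} T_{ds} & \text{if } \ell(ds)>\ell(d),\\
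T_{ds}+\zeta T_d & \text{otherwise;}\end{cases} \]
see \cite[Section 7.1]{Humphreys}. The elements $T_s$ satisfy the defining
relations of $G$, and $T_s^{-1}=T_s-\zeta$. So $s\mapsto T_s$ defines a
homomorphism from $G$ to the group of units of $\cH$. We write $f_d(v)$ for the
coefficient of $T_d$ in the image of a word $v$.

\begin{definition}[Full words]
For $d\in W$, a word $v$ is \emph{$d$-full} if $f_d(v)$ is a non-zero polynomial
of degree $|v|-\ell(d)$, and $f_e(v)=0$ for every $e\ne d$ with
$\ell(e)\ge\ell(d)$.
\end{definition}

\begin{lemma}
\label{lem:full}
\begin{enumerate}[label={\rm(\roman*)}]
\item A $d$-full word is geodesic.
\item If $v$ is $d$-full, $v'$ is $d'$-full and $\ell(dd')=\ell(d)+\ell(d')$,
then $vv'$ is $dd'$-full.
\item A word $v$ with $\ell(\bar v)=|v|$ is $\bar v$-full.
\item If $m_{st}=3$, then a positive or negative word over $\{s,t\}$ with at
least three syllables is $sts$-full.
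\end{enumerate}
\end{lemma}
\begin{proof}
(i) We always have $T_dT_s^{\pm1}=T_{ds}+\epsilon\zeta T_d$ with
$\epsilon\in\{0,\pm1\}$. By induction on length,
$\deg f_d(v')\le|v'|-\ell(d)$ for every word $v'$. Since $f_d(v')$ depends only
on the element represented by $v'$, the claim follows.

(ii) A product $T_eT_{e'}$ involves only basis elements whose length is at most
$\ell(e)+\ell(e')$, and $T_dT_{d'}=T_{dd'}$. So
$f_{dd'}(vv')=f_d(v)f_{d'}(v')$, and all other coefficients of this length or
greater vanish.

(iii) The letters $s^{\pm1}$ are $s$-full, so this follows from (ii).

(iv) Only basis elements from $W_{\{s,t\}}$ occur, and $sts$ is the unique
longest of them. Suppose that $v$ is positive, and expand its image from left to
right. All terms have positive coefficients. If at each letter $r$ we choose
$T_{dr}$ when $\ell(dr)>\ell(d)$, and $\zeta T_d$ otherwise, then we obtain the
term $\zeta^{|v|-3}T_{sts}$. So $v$ is $sts$-full. For a negative word, apply the
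ring automorphism of $\cH$ given by $T_r\mapsto T_r^{-1}$ and
$\zeta\mapsto-\zeta$. It takes each $T_d$ to $T_d$ plus shorter terms.
\end{proof}

\section{Words that cannot be shortened}
\label{sec:stuck}

In this section $m\in\{3,4,5\}$ and $G=G(m)$. A prime denotes the image under
the automorphism that fixes $c$ and interchanges $a$ with $a'$ and $b$ with
$b'$. Put $Y=\{a,b,c\}$.

Let $\omega$ be the longest element of $W_Y$, and let $\Delta\in G_Y$ be its
positive lift, the Garside element. Conjugation by $\Delta$ induces a
permutation $\delta$ of $Y$, which interchanges $a$ and $c$ if $m=3$ and is
trivial otherwise \cite{BS}. We have
\[ \Delta=aba\cdot c\mu,\qquad\text{where}\quad
\mu=\begin{cases} ba & (m=3),\\ bacbc & (m=4),\\ (bac)^3bc & (m=5).\end{cases}
\]
For $m=4$ and $5$ this is obtained by conjugating the central element
$\Delta=(bac)^3$ or $(bac)^5$ by $a$.

Define $\tilde a=\delta(b)$, $\tilde b=\delta(a)$, $\tilde c=\delta(c)$ and
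$Z=\{\tilde a,\tilde b\}$. For a word $v$ over $\{a,b\}$, let $\tilde v$ be the
corresponding word over $Z$. Conjugation by $aba$ interchanges $a$ and $b$, so
\begin{equation}
\label{eq:ribbon}
v\cdot c\mu=_G c\mu\cdot\tilde v .
\end{equation}
Let $\theta=\tilde a\tilde b\tilde a$ be the longest element of $W_Z$. Then
\begin{equation}
\label{eq:coxeter}
\bar\mu\theta=c\omega,\qquad \ell(c\omega)=|\mu|+3 .
\end{equation}

\begin{definition}[The words $u$ and $w$]
\label{def:uw}
Let $\xi_1=b^2a^2b^2$, $\xi_2=a^2b^2a^2b^2$ and $\xi=\xi_1\xi_2$, and define
\[ u=\mu\,\tilde\xi\,\mu^{-1},\qquad w=u\,u'\,u^{-1}\,u'^{-1}. \]
\end{definition}

By \eqref{eq:ribbon} we have $u=_Gc^{-1}\xi c$. Since $|\mu|\ge2$, the word $u$
is not geodesic. Since $\xi$ commutes with $\xi'$, the word $w$ represents the
identity. Its length is $4(14+2|\mu|)$, which is $72$, $96$ or $144$. By
Lemma~\ref{lem:MM}, each subword of $\tilde\xi^{\pm1}$ is the only geodesic word
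for its element.

\begin{lemma}
\label{lem:additive}
For all $h\in G_Z$ and $k\in G_{Z'}$, we have
$|h\mu^{-1}\mu'k|=|h|+2|\mu|+|k|$.
\end{lemma}
\begin{proof}
Let $R$ be the set of reflections in $\bar\mu W_Z\bar\mu^{-1}$. By
\eqref{eq:coxeter}, $N(c\omega)$ is the disjoint union of $N(\bar\mu)$ and $R$.
It consists of the reflections of $W_Y$ other than $c$. Since
$W_Y\cap W_{Y'}=\langle c\rangle$, the four sets $R$, $N(\bar\mu)$,
$N(\bar\mu')$ and $R'$ are pairwise disjoint.

Consider the path from $\mu h^{-1}$ to $\mu'k$ that spells, in turn, a geodesic
word for $h$, the words $\mu^{-1}$ and $\mu'$, and a geodesic word for $k$. Its
four parts have labels in these four sets respectively. Now take any path with
the same endpoints. By Lemma~\ref{lem:labels}\,(i), each of the $2|\mu|$ labels
in $N(\bar\mu)\cup N(\bar\mu')$ occurs on it. For $C=\mu G_Z$, the map $\pi_C$
takes its endpoints to $\mu h^{-1}$ and $\mu$, so it has at least $|h|$ edges
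with labels in $R$. In the same way it has at least $|k|$ edges with labels in
$R'$.
\end{proof}

\begin{definition}[Corners]
A \emph{corner} is a word $y\mu^{-1}\mu'z$ with
$y\in\{\tilde\xi_2,\tilde\xi_1^{-1}\}$ and
$z\in\{\tilde\xi_1',\tilde\xi_2'^{-1}\}$, or the image of such a word under
priming.
\end{definition}

The inverse of a corner is a corner, and corners are geodesic by
Lemma~\ref{lem:additive}. If we regard $w$ as a cyclic word, and cut each of the
four subwords $\tilde\xi^{\pm1}$, $\tilde\xi'^{\pm1}$ between its two factors,
then we obtain four corners.

\begin{proposition}
\label{prop:corner}
Let $v$ be a geodesic word for the element represented by the corner
$y\mu^{-1}\mu'z$. Then the longest prefix of $v$ that is a word over $Z$ is a
non-empty prefix of $y$.
\end{proposition}
\begin{proof}
Let $v_0$ be that prefix. The element $v_0^{-1}y\mu^{-1}\mu'z$ has length
$|v|-|v_0|$, so by Lemma~\ref{lem:additive} the element $v_0^{-1}y$ has length
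$|y|-|v_0|$. Thus $v_0$ begins a geodesic word for $y$, and so it is a prefix of
$y$.

Suppose that $v_0$ is empty. Then the first letter $x$ of $v$ has name $a'$,
$\tilde c$ or $b'$, and the element $x^{-1}y\mu^{-1}\mu'z$ has length $|v|-1$.

\smallskip
{\bf Case 1:} $x=(a')^{\epsilon}$, where $\epsilon=\pm1$.

The generator $a'$ commutes with $a$, $b$ and $c$. So \eqref{eq:ribbon} gives
$a'\mu'=_G\mu'\tilde a'$, and
\[ x^{-1}y\mu^{-1}\mu'z=_Gy\mu^{-1}\mu'(\tilde a')^{-\epsilon}z. \]
By Lemma~\ref{lem:additive}, some geodesic word for $z$ begins with
$(\tilde a')^{\epsilon}$. But $z$ is the only such word, and its first letter has
name $\tilde b'$. This is a contradiction.

\smallskip
{\bf Case 2:} $x$ has name $\tilde c$ or $b'$.

By Lemma~\ref{lem:full} and \eqref{eq:coxeter}, the word $y\mu^{-1}$ is
$\omega c$-full and the word $\mu'z$ is $c\omega'$-full. We shall show that
\begin{equation}
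\label{eq:reduced}
\ell(\bar x\cdot\omega c\cdot c\omega')=1+\ell(\omega c)+\ell(c\omega').
\end{equation}
Then the word $x^{-1}y\mu^{-1}\mu'z$ of length $|v|+1$ is full, and so geodesic,
which is a contradiction.

If $\bar x=\tilde c$, then $\bar x\omega c=\omega$ has length
$1+\ell(\omega c)$. No element of $Y$ shortens $c\omega'$ on the left, so
$c\omega'$ is shortest in $W_Yc\omega'$, and \eqref{eq:reduced} holds.

If $\bar x=b'$, then $d=b'\omega c$ has length $1+\ell(\omega c)$, and it
suffices to show that no element of $Y'$ shortens $d$ on the right. This is
clear for $a'$ and $c$. If $b'$ did so, then the exchange condition would give
$b'\omega c=\omega cb'$. Now every reduced expression for $\omega c$ involves
$c$, because $\ell(\omega c)>3$. So $d$ would have a reduced expression in which
$b'$ occurs once and precedes every $c$, and another in which a $c$ precedes
$b'$. This is impossible, since any two reduced expressions are related by braid
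relations, and these preserve the first property.
\end{proof}

By priming and inverting, we obtain the corresponding statements for both ends
of every corner.

\begin{proposition}
\label{prop:stuck}
No sequence of two-generator rules and free cancellations shortens $w$. The same
is true of $u$ in any Artin group whose diagram contains the triple $Y$.
\end{proposition}
\begin{proof}
Let $\cS$ be the set of words $v_0v_1v_2v_3v_4$ such that $v_1$, $v_2$, $v_3$ and
$v_4v_0$ are geodesic words for the four corners of $w$, in order, and $v_0$
represents $\mu\tilde\xi_1$. Then $w\in\cS$, and all words in $\cS$ have the same
length.

Take a word in $\cS$, and a subword $q$ of it that is a word over a pair. If $q$
lies within one $v_i$, then it is geodesic, and a rule applied to it produces
another word in $\cS$.

Otherwise $q$ contains the last letter of some $v_i$ and the first letter of
$v_{i+1}$. By symmetry we may suppose that this cut comes from
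$\tilde\xi^{\pm1}$ rather than $\tilde\xi'^{\pm1}$. By
Proposition~\ref{prop:corner}, these two letters are the ones on either side of
the cut in $\tilde\xi^{\pm1}$. Their names are $\tilde a$ and $\tilde b$, so $q$
is a word over $Z$. By the same proposition, $q$ is a subword of
$\tilde\xi^{\pm1}$. So it is the only geodesic word for its element, and no rule
changes it.

Hence $\cS$ is closed under two-generator rules, and its words are freely
reduced. This proves the claim for $w$, and so also for its prefix $u$. Finally,
in any Artin group, a rule for a pair that is not contained in $Y$ cannot change
a freely reduced word over $Y$, since it could act only on a power of one
letter. So the words that can be reached from $u$ are the same in every Artin
group whose diagram contains $Y$.
\end{proof}

This proves Theorem~\ref{thm:wp}. We finish the section by constructing the word
that we need for Theorem~\ref{thm:three}.

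Let $m=5$, so that $Z=\{a,b\}$, $\tilde a=b$ and $\tilde b=a$. One commutation
and one application of $aba=bab$ show that
$c\mu=_Gcbcb\cdot abcba\cdot cbc$. So $c\mu=_G\kappa\lambda=_G\nu\sigma$, where
\[ \kappa=cbcb,\qquad \lambda=abcbacbc,\qquad \nu=cbcbabcba,\qquad \sigma=cbc. \]
Let $\eta=b^3a^3b^3$, and let $\phi$ be the word $\sigma\eta\lambda^{-1}$, of
length $20$. By \eqref{eq:ribbon},
\begin{equation}
\label{eq:phi}
\phi=_G\nu^{-1}a^3b^3a^3\kappa .
\end{equation}

\begin{lemma}
\label{lem:phi}
The word $\phi$ is geodesic, and the last letter of every geodesic word for the
same element has name $a$.
\end{lemma}
\begin{proof}
Since $c\bar\mu\theta=\omega$ is central in $W_Y$, we have
\[ \bar\sigma\,\theta\,\bar\lambda^{-1}\,b=cbc\cdot\omega\cdot cbcb\cdot b=\omega. \]
The four factors on the left have lengths at most $3$, $3$, $8$ and $1$, and
$\ell(\omega)=15$. So these lengths are exact, and they add. By
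Lemma~\ref{lem:full} the words $\phi b^{\pm1}$ are geodesic. Hence $\phi$ is
geodesic, and no geodesic word for it ends in a letter with name $b$.

Let $C=\sigma G_Z$, and let $R$ be the set of reflections in
$\bar\sigma W_Z\bar\sigma^{-1}$. Since $\bar\eta=\theta$ and the lengths above
add, the $11$ labels on the parts $\sigma$ and $\lambda^{-1}$ of the path $\phi$
are distinct and lie outside $R$. So they all occur on any geodesic path from
$1$ to $\phi$, which therefore has at most $9$ edges with labels in $R$. The
image of that path under $\pi_C$ runs from $\sigma$ to $\sigma\eta$. By
Lemma~\ref{lem:MM}, it must spell the word $\eta$.

Now $b\kappa=_G\kappa c$ and $b\kappa\lambda=_G\kappa\lambda a$, so
$c\lambda=_G\lambda a$ and $\phi c^{\pm1}=_G\sigma\eta a^{\pm1}\lambda^{-1}$. No
element of $N(\bar\lambda^{-1})$ lies in $W_Z$, so a path that spells
$\lambda^{-1}$ from a vertex of $C$ has no label in $R$. Hence
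$\pi_C(\phi c^{\pm1})=\sigma\eta a^{\pm1}$. If the last letter of a geodesic word
for $\phi$ had name $c$, then the last letter of $\eta$ would have name $a$,
which it does not.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proofs}

We call two words \emph{equivalent} if they are related by a sequence of
two-generator rules. A word is \emph{reduced} if no word equivalent to it has a
subword $xx^{-1}$. The positive part of Theorem~\ref{thm:main} is contained in
the following statement.

\begin{theorem}
\label{thm:details}
Suppose that the diagram of $G$ has no subdiagram of type $A_3$, $B_3$ or $H_3$.
Then the reduced words are exactly the geodesic words, and two reduced words that
represent the same element are equivalent.
\end{theorem}

We first deduce the two remaining theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:details} shows that (iii) implies (ii). Assume (ii), and let
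$vx$ be the shortest non-geodesic prefix of a non-geodesic word. Some geodesic
word for $v$ ends in $x^{-1}$, so we can rewrite $v$ as that word and cancel.
Repeating this proves (i). Finally, if (iii) fails, then the non-geodesic word
$u$ of Definition~\ref{def:uw} shows that (i) fails, by
Proposition~\ref{prop:stuck}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take generators $a_1,a_2,b,c$ with
\[ m_{a_ib}=3,\qquad m_{a_ic}=2,\qquad m_{bc}=5,\qquad m_{a_1a_2}=\infty. \]
There is no $A_3$ or $B_3$ subdiagram. Let $\phi_i$ and $\nu_i$ be obtained from
$\phi$ and $\nu$ by writing $a_i$ for $a$. The word $\phi_1\phi_2^{-1}$ has
length $40$. By \eqref{eq:phi} it represents the same element as
$\nu_1^{-1}a_1^3b^3a_1^3a_2^{-3}b^{-3}a_2^{-3}\nu_2$, which has length $36$.

Let $\cS$ be the set of words $v_1v_2^{-1}$, where $v_i$ is a geodesic word for
$\phi_i$. By Lemma~\ref{lem:phi}, the letters on either side of the cut have
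names $a_1$ and $a_2$. A subword over a pair therefore either lies within one of
the two factors, or is a freely reduced word in the free group
$G_{\{a_1,a_2\}}$. So $\cS$ is closed under two-generator rules, and its words
are reduced.

Now take a subword $q$ of a word in $\cS$ that is a word over a set $X$ of three
generators. If $q$ lies within one factor, then a rule applied to it produces
another word in $\cS$. Otherwise $X$ contains $a_1$ and $a_2$, and so
Theorem~\ref{thm:details} applies to $G_X$. As $q$ is reduced, it is geodesic,
and any rule applied to it is a composite of two-generator rules. So $\cS$ is
closed under three-generator rules too, and $\phi_1\phi_2^{-1}$ cannot be
shortened.
\end{proof}

For the rest of the article, $G$ satisfies the hypothesis of
Theorem~\ref{thm:details}. We may assume that $|S|\ge2$.

Let $\Omega$ be the set of equivalence classes of reduced words. Subwords of
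reduced words are reduced, and a reduced word over a pair is geodesic. For a
class $\alpha$ and a word $v$, we write $\alpha v$ for the class obtained by
concatenation. If $X$ is a pair and $h\in G_X$, then all geodesic words for $h$
are equivalent, and we write $\alpha h$ for $\alpha v$, where $v$ is any one of
them. A letter $x$ is a \emph{descent} of $\alpha\in\Omega$ if some word in
$\alpha$ ends in $x$. It is an \emph{$s$-descent} if its name is $s$.

\begin{definition}[Factorisations]
Let $X$ be a pair. An \emph{$X$-factorisation} of $\alpha\in\Omega$ is an ordered
pair $(\alpha_0,h)$ with $\alpha=\alpha_0h$, where $h\in G_X$, and
$\alpha_0\in\Omega$ has no descent with name in $X$.
\end{definition}

An $X$-factorisation can always be found, by removing descents with names in $X$
for as long as possible.

\begin{proposition}
\label{prop:factor}
The following hold for every pair $X$ and every $n\ge0$.
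\begin{enumerate}[label={\rm(\alph*)}]
\item If $\alpha_0\in\Omega$ has no descent with name in $X$, and $h\in G_X$
satisfies $|\alpha_0|+|h|\le n$, then $\alpha_0h\in\Omega$.
\item Each class in $\Omega$ of length at most $n$ has a unique
$X$-factorisation.
\end{enumerate}
\end{proposition}

We record two consequences of (b), for a class $\alpha$ of length at most $n$
with $X$-factorisation $(\alpha_0,h)$. If $\alpha=\beta x$, where $x$ has its
name in $X$, and $(\beta_0,k)$ is an $X$-factorisation of $\beta$, then
$(\beta_0,kx)$ is an $X$-factorisation of $\alpha$. This gives the first
consequence, and the second is the case $G_X\cong\Z^2$.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item The descents of $\alpha$ with names in $X$ are the last letters of the
geodesic words for $h$. If $x$ is one of them, then the only class $\beta$ with
$\alpha=\beta x$ is $\alpha_0(hx^{-1})$.
\item If $x$ and $y$ are descents of $\alpha$ with distinct commuting names, and
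$\alpha=\beta y$, then $x$ is a descent of $\beta$.
\end{enumerate}
By (F1) and Corollary~\ref{cor:dihedral}\,(i), $\alpha$ has at most one descent
with each name.

\begin{proof}[Proof of Theorem~\ref{thm:details}]
For $\alpha\in\Omega$ and a letter $x$, define $\alpha\cdot x$ to be $\beta$ if
$\alpha=\beta x^{-1}$, and to be $\alpha x$ if $x^{-1}$ is not a descent of
$\alpha$. Let $X$ be any pair that contains the name of $x$. By
Proposition~\ref{prop:factor} and (F1), $\alpha\cdot x$ is a well defined element
of $\Omega$, and if $\alpha$ has $X$-factorisation $(\alpha_0,h)$ then
$\alpha\cdot x$ has $X$-factorisation $(\alpha_0,hx)$. So $\Omega$ is a disjoint
union of copies of $G_X$, on each of which the letters with names in $X$ act by
right multiplication. Every defining relation of $G$ involves a single pair, and
so we have defined an action of $G$ on $\Omega$.

A reduced word takes the class of the empty word to its own class. Hence reduced
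words that represent the same element are equivalent, and in particular have the
same length. Every geodesic word is reduced, so every reduced word is geodesic.
\end{proof}

It remains to prove Proposition~\ref{prop:factor}. We use induction on $n$, the
case $n=0$ being trivial. From now on we fix $n\ge1$, and assume that (a) and
(b), and so (F1) and (F2), hold for all pairs in lengths less than $n$.

\begin{definition}[Extensions and links]
An \emph{extension} is an ordered pair $(\beta,x)$, where $\beta\in\Omega$ has
length $n-1$ and $x^{-1}$ is not a descent of $\beta$. Its \emph{name} is that of
$x$. If $X$ is a pair that contains this name, and $(\beta_0,k)$ is the
$X$-factorisation of $\beta$, then we put $F_X(\beta,x)=(\beta_0,kx)$. Two
extensions are \emph{linked} if they are equal, or if they have distinct names
$s,t$ and the same image under $F_{\{s,t\}}$.
\end{definition}

Here $|kx|=|k|+1$, by (F1). Conversely, suppose that $\beta_0\in\Omega$ has no
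descent with name in $X$, and that $vy$ is a geodesic word over $X$ with
$|\beta_0|+|vy|=n$. Then, by (a) and (F1),
\begin{equation}
\label{eq:converse}
(\beta_0v,y)\ \text{is an extension, and}\ F_X(\beta_0v,y)=(\beta_0,vy).
\end{equation}
An extension is determined by its letter and its image under $F_X$. So, by
Corollary~\ref{cor:dihedral}\,(i), two extensions with the same name and the same
image under $F_X$ are equal. In particular, extensions with the same image under
some $F_X$ are always linked.

Let $\cE$ be the set of words $vx$ such that the class of $v$, together with
$x$, is an extension. We call that the extension of the word.

\begin{lemma}
\label{lem:closed}
A two-generator rule takes each word in $\cE$ to a word in $\cE$, and the
extensions of the two words are linked. The words in $\cE$ are exactly the
reduced words of length $n$.
\end{lemma}
\begin{proof}
A rule that does not involve the last letter does not change the extension.
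Otherwise the rule replaces $v_0q$ by $v_0q'$, where $q$ and $q'$ are non-empty
words over a pair $X$. Let $(\beta_0,k)$ be the $X$-factorisation of the class of
$v_0$. The extension of $v_0q$ has image $(\beta_0,kq)$ under $F_X$, and the
element $kq=kq'$ has length $|k|+|q|$. So by \eqref{eq:converse} the word $v_0q'$
is in $\cE$, and its extension has the same image.

The words in $\cE$ are freely reduced, so it follows that they are reduced. It is
immediate that each reduced word of length $n$ is in $\cE$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Part (a) follows from \eqref{eq:converse} and Lemma~\ref{lem:closed}.

For (b), let $\alpha\in\Omega$ have length $n$. If $\alpha$ has no descent with
name in $X$, then $(\alpha,1)$ is its only $X$-factorisation. Otherwise each
$X$-factorisation of $\alpha$ is the image under $F_X$ of the extension of a word
in $\alpha$. By Lemma~\ref{lem:closed}, any two such extensions are joined by a
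chain of links. So they are linked, by Proposition~\ref{prop:transitive} below.
As their names lie in $X$, they have the same image under $F_X$.
\end{proof}

The hypothesis on the diagram is used only to prove that linking is transitive.
For $\gamma\in\Omega$ of length less than $n$, let $\pi_s\gamma$ be the class
obtained by removing $s$-descents for as long as possible. For $s\ne t$, apply
$\pi_s,\pi_t,\pi_s,\ldots$ in turn to $\gamma$, and let $k_{st}(\gamma)$ be the
number of steps made before the first one that removes nothing. Thus
$k_{st}(\gamma)\ge1$ exactly when $\gamma$ has an $s$-descent, and in that case
\begin{equation}
\label{eq:K1}
k_{ts}(\pi_s\gamma)=k_{st}(\gamma)-1.
\end{equation}
In that case too, by (F1), the steps remove one by one the syllables of a
geodesic word for $h$, where $(\gamma_0,h)$ is the $\{s,t\}$-factorisation of
$\gamma$. So Corollary~\ref{cor:dihedral}\,(ii) gives the following.
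\begin{enumerate}[label={\rm(F3)}]
\item If $\gamma$ has both an $s$-descent and a $t$-descent, then
$m_{st}<\infty$, and $k_{st}(\gamma)$ and $k_{ts}(\gamma)$ are both at least
$m_{st}$.
\end{enumerate}

\begin{lemma}
\label{lem:descent}
Let $a,b,c$ be distinct generators whose three labels are finite, and suppose
that $m_{ab},m_{bc}\ge3$. Then no class $\gamma\in\Omega$ of length less than $n$
satisfies any of the following conditions.
\begin{enumerate}[label={\rm(\roman*)}]
\item $m_{ac}\ge3$, the class $\gamma$ has a $b$-descent, and
$k_{ac}(\gamma)\ge2$.
\item $m_{ac}=2$, $k_{ab}(\gamma)\ge2$ and $k_{cb}(\gamma)\ge2$.
\item $m_{ac}=2$, $k_{ba}(\gamma)\ge m_{ab}-1$ and $k_{bc}(\gamma)\ge m_{bc}-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that each condition gives rise to a strictly shorter class that satisfies
one of them, possibly with the generators permuted. We use \eqref{eq:K1}
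throughout.

Suppose that (i) holds. Then $\pi_a\gamma$ has a $c$-descent. By (F3) we have
$k_{ab}(\gamma)\ge3$, so $k_{ba}(\pi_a\gamma)\ge2$. Thus $\pi_a\gamma$ satisfies
(i) with $b,c,a$ in place of $a,b,c$.

Suppose that (ii) holds. Then $\pi_a\gamma$ has a $b$-descent, and by (F2) it has
a $c$-descent. By (F3) we have $k_{cb}(\pi_a\gamma)\ge m_{bc}$, and so
$k_{bc}(\pi_c\pi_a\gamma)\ge m_{bc}-1$. In the same way
$k_{ba}(\pi_a\pi_c\gamma)\ge m_{ab}-1$. By (F1) we have
$\pi_c\pi_a\gamma=\pi_a\pi_c\gamma$, and this class satisfies (iii).

Suppose that (iii) holds. By symmetry we may assume that $m_{ab}\le m_{bc}$. The
class $\gamma_1=\pi_b\gamma$ satisfies
\[ k_{ab}(\gamma_1)\ge m_{ab}-2,\qquad k_{cb}(\gamma_1)\ge m_{bc}-2. \]
If $m_{ab}\ge4$, then this is (ii). Otherwise $m_{ab}=3$, and the hypothesis on
the diagram gives $m_{bc}\ge6$. Now $\gamma_1$ has an $a$-descent and a
$c$-descent. So $\gamma_2=\pi_c\gamma_1$ has an $a$-descent by (F2), and
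$k_{bc}(\gamma_2)\ge m_{bc}-3$. In particular $\gamma_2$ has a $b$-descent, and
(F3) gives $k_{ba}(\gamma_2)\ge3$. Hence $\gamma_3=\pi_b\gamma_2$ satisfies
\[ k_{ab}(\gamma_3)\ge2,\qquad k_{cb}(\gamma_3)\ge m_{bc}-4\ge2, \]
which is (ii).
\end{proof}

\begin{proposition}
\label{prop:transitive}
If the extensions $e_1=(\beta_1,x)$ and $e_3=(\beta_3,z)$ are both linked to
$e_2=(\beta,y)$, then they are linked to each other.
\end{proposition}
\begin{proof}
Let $r,s,t$ be the names of $x,y,z$. We may assume that $e_1\ne e_2\ne e_3$, so
that $r\ne s\ne t$. If $r=t$, then $e_1$ and $e_3$ have the same image under
$F_{\{r,s\}}$, and are equal. So we assume that the three names are distinct.

If $r$ commutes with $s$, then the link between $e_1$ and $e_2$ means that
\begin{equation}
\label{eq:square}
\beta=\gamma x\quad\text{and}\quad\beta_1=\gamma y
\end{equation}
for some class $\gamma$, which by (F1) is determined by $\beta$ and $x$. The same
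applies to $e_3$ if $t$ commutes with $s$.

\smallskip
{\bf Case 1:} $s$ commutes with both $r$ and $t$.

By \eqref{eq:square}, both $x$ and $z$ are descents of $\beta$. Let
$(\beta_0,h)$ be the $\{r,t\}$-factorisation of $\beta$. By (F1), $h$ has
geodesic words $v_1x$ and $v_3z$. Then \eqref{eq:square} gives
$\beta_1=\beta_0v_1y=\beta_0yv_1$, and similarly $\beta_3=\beta_0yv_3$. So, for a
word $v_0$ in $\beta_0$, the words $v_0y\cdot v_1x$ and $v_0y\cdot v_3z$ have
extensions $e_1$ and $e_3$. They differ by a single rule, and
Lemma~\ref{lem:closed} applies.

\smallskip
{\bf Case 2:} $r$ commutes with both $s$ and $t$, or $t$ commutes with both $r$
and $s$.

By symmetry we assume the former. Let $(\beta_0,h)$ be the common image of $e_2$
and $e_3$ under $F_{\{s,t\}}$. Then $h$ has geodesic words $v_2y$ and $v_3z$,
with $\beta=\beta_0v_2$ and $\beta_3=\beta_0v_3$. By \eqref{eq:square}, $x$ is a
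descent of $\beta$. Applying (F2) to each letter of $v_2$ in turn, we find that
$\beta_0=\gamma_0x$ for some class $\gamma_0$. Hence $\beta=\gamma_0v_2x$, and
\[ \beta_1=\gamma_0v_2y=\gamma_0v_3z,\qquad \beta_3=\gamma_0v_3x. \]
So, for a word $v_0$ in $\gamma_0$, the words $v_0v_3\cdot zx$ and
$v_0v_3\cdot xz$ have extensions $e_1$ and $e_3$. Again they differ by a single
rule.

\smallskip
{\bf Case 3:} at most one of the labels $m_{rs}$, $m_{st}$, $m_{rt}$ is equal to
$2$.

We show that this cannot happen. Put $\gamma=\pi_s\beta$, and let $(\beta_0,h)$
be the common image of $e_1$ and $e_2$ under $F_{\{r,s\}}$. The letters removed
from $\beta$ by $\pi_s,\pi_r,\pi_s,\ldots$, followed by $y$, spell a geodesic
word for $h$ with $k_{rs}(\gamma)+1$ syllables. Another geodesic word for $h$
ends in $x$. By Corollary~\ref{cor:dihedral}\,(ii), and the same argument for
$e_3$, the labels $m_{rs}$ and $m_{st}$ are finite and
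\[ k_{rs}(\gamma)\ge m_{rs}-1,\qquad k_{ts}(\gamma)\ge m_{st}-1. \]
In particular $\gamma$ has an $r$-descent and a $t$-descent. By (F3), $m_{rt}$ is
finite, and $k_{rt}(\gamma)$ and $k_{tr}(\gamma)$ are at least $m_{rt}$.

If all three labels are at least $3$, then $\gamma$ satisfies condition (i) of
Lemma~\ref{lem:descent} with $(a,b,c)=(r,t,s)$. If $m_{rt}=2$, then it satisfies
(ii) with $(a,b,c)=(r,s,t)$. If $m_{rs}=2$, then it satisfies (iii) with
$(a,b,c)=(r,t,s)$, and the case $m_{st}=2$ is symmetric. In each case we have a
contradiction.
\end{proof}

\end{document}
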